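# Fractal Tori in Linear Ordinary Differential Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every nonresonant frequency vector $\omega$, all pairs of Hausdorff and upper box dimensions that the closure of a solution of $i\,dy/dt=h(\omega t)y$ can have when $h$ is analytic or smooth. The two dimensions can share a non-integer value if and only if there are at least three frequencies. One explicit three-frequency vector produces every dimension between 3 and 4, with $h$ entire.

## 1. Introduction

Fractal invariant sets are usually attributed to nonlinearity or to chaotic forcing. Datta [1] proposed that the scalar linear equation $i\,dy/dt=h(t)y$ already has fractal solutions at very short times, scaled by the golden mean. That assertion cannot hold as stated. If $h$ is continuous, then $y\exp(i\int h)$ has zero derivative, so every solution is the usual exponential and its graph is a $C^1$ curve. The *closure* of a solution, however, can be a fractal. We find exactly when this happens for analytic or smooth quasi-periodic coefficients, and which dimensions arise.

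Several kinds of fractals are known in related problems. Oscillating and spiralling solutions of linear equations can have non-integer box dimension [2,3], but their Hausdorff dimension is one. Invariant graphs of non-integer dimension occur under hyperbolic forcing [4,5]. The quasi-periodically forced strange attractors of [6,7] have distinct but integer Hausdorff and box dimensions. Liouville frequencies are known to destroy the regularity of skew products [8], and they allow invariant measures of circle diffeomorphisms to have prescribed lower box dimension [9].

The closest work is by Barański [10], who computed the dimensions of one-variable Weierstrass-type series with rapidly growing frequencies. The boundary curve of the region $R(\kappa)$ below appears in his formula, and his series, placed on resonances, give two-frequency examples. The new point is that this curve constrains *every* analytic or smooth coefficient, with $\kappa$ an arithmetic invariant of $\omega$, and that there is no other constraint. I know of no earlier classification of this kind.

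Sec. 2 reduces the problem to the graph of the dynamical phase. Sec. 3 states and proves the results.

## 2. Dynamical Phase and Resonances

Let $d\ge2$, $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ and $e(s)=e^{2\pi is}$, and let $|\cdot|$ be the maximum norm. Throughout, $\omega\in\mathbb R^d$ is nonresonant, meaning that $k\cdot\omega\neq0$ for all $k\in\mathbb Z^d\setminus\{0\}$. For continuous $h:\mathbb T^d\to\mathbb R$ consider

$$i\,\frac{dy}{dt}=h(\omega t)\,y,\qquad y(0)=1. \tag{1}$$

Let $M$ be the closure of $\{(\omega t,y(t)):t\in\mathbb R\}$ in $\mathbb T^d\times S^1$. Its *dimension pair* is

$$(u,v)=\big(\dim_HM-d,\ \overline{\dim}_BM-d\big),\qquad 0\le u\le v\le1 .$$

Write $\partial_\omega$ for the derivative along the flow $\theta\mapsto\theta+t\omega$. The following alternative is classical (compare [8]).

**Lemma 1.** *Either $M=\mathbb T^d\times S^1$, or there is a continuous $\Phi:\mathbb T^d\to\mathbb R$ such that $g:=\partial_\omega\Phi$ differs from $h$ by a constant and $M$ is locally a finite union of analytic diffeomorphic images of the graph of $\Phi$. In the second case $M$ and this graph have the same dimensions.*

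*Proof.* The flow of (1) on $\mathbb T^d\times S^1$ commutes with rotations of $y$. Every minimal set projects onto $\mathbb T^d$, so a rotated copy of it contains $(0,1)$. Hence $M$ is minimal, and its fibres are cosets of the closed group of rotations preserving $M$. If this group is $S^1$, we have the first case.

Otherwise the group has finite order $m$. Then $y^m$ is a function of $\theta$ on $M$ with compact graph, so it is continuous. We may therefore write

$$M=\big\{(\theta,y):\ y^m=e(\ell\cdot\theta)\,e^{-im(\Phi(\theta)-\Phi(0))}\big\}$$

with $\ell\in\mathbb Z^d$ and $\Phi$ continuous. Put $g=h+2\pi\,\ell\cdot\omega/m$. Comparison with the solution of (1) gives $\Phi(\theta+t\omega)-\Phi(\theta)=\int_0^tg(\theta+s\omega)\,ds$ for $\theta$ on the orbit of $0$. By density this holds for all $\theta$. ∎

Conversely, if $h=\partial_\omega\Phi$ with $\Phi$ continuous, then $M$ is the graph of $e^{-i(\Phi-\Phi(0))}$. Thus $\Phi$ is the oscillating part of the dynamical phase, and

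$$2\pi i\,(k\cdot\omega)\,\hat\Phi(k)=\hat g(k). \tag{2}$$

We measure the small divisors in (2) by

$$\Psi(N)=\max_{0<|k|\le N}|k\cdot\omega|^{-1},\qquad N\ge 1.$$

The ordinary and uniform Diophantine exponents of $\omega$ are

$$w=\limsup_{N\to\infty}\frac{\log\Psi(N)}{\log N},\qquad \hat w=\liminf_{N\to\infty}\frac{\log\Psi(N)}{\log N}.$$

Dirichlet's theorem gives $\hat w\ge d-1$. Vectors with $\hat w=\infty$ go back to Khintchine [11].

For $c>0$ let $S_c=\{N\ge1:\Psi(N)\ge e^{cN}\}$ be the set of exponentially resonant scales. Its *gap exponent* is

$$\kappa_c=\inf\{\kappa\ge1:\ [N,N^\kappa]\text{ meets }S_c\text{ for all large }N\}\in[1,\infty].$$

Finally, for a continuous function $f$ put

$$\operatorname{osc}(f;\theta,\delta)=\sup_{|\eta|\le\delta}|f(\theta+\eta)-f(\theta)|,\qquad \Omega(f,\delta)=\int_{\mathbb T^d}\operatorname{osc}(f;\theta,\delta)\,d\theta .$$

For $\delta=1/n$, counting column by column shows that the graph of $f$ meets a number of $\delta$-mesh cubes comparable to $\delta^{-d}(1+\Omega(f,\delta)/\delta)$. So its lower and upper box dimensions are the lower and upper limits, as $\delta\to0$, of

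$$d+\frac{\log\big(1+\Omega(f,\delta)/\delta\big)}{\log(1/\delta)} . \tag{3}$$

Constants implied by $\lesssim$ and $\asymp$ do not depend on scales, indices or points.

## 3. Main Results

For $1\le\kappa\le\infty$ define, with the convention $\infty\cdot0=0$,

$$R(\kappa)=\{(u,v):\ 0\le u\le v\le1,\quad \kappa\,u(1-v)\le v(1-u)\}.$$

For $v<1$ the last condition reads $u\le v/(v+\kappa(1-v))$. The regions shrink as $\kappa$ grows. The region $R(1)$ is the whole triangle, and $R(\infty)$ consists of its two sides $u=0$ and $v=1$. A point $(s,s)$ with $0<s<1$ lies in $R(\kappa)$ only for $\kappa=1$.

**Theorem 1 (analytic coefficients).** *Fix $\omega$ and let $h$ range over the real analytic functions. If every $S_c$ is bounded, the dimension pairs that occur are $(0,0)$ and $(1,1)$. Otherwise the set of dimension pairs is exactly $\bigcup_{c>0}R(\kappa_c)$.*

**Theorem 2 (smooth coefficients).** *Fix $\omega$ and let $h$ range over $C^\infty$. The set of dimension pairs is exactly*

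- *$\{(0,0),(1,1)\}$ if $w<\infty$;*
- *$R(\infty)$ if $w=\infty$ and $\hat w<\infty$;*
- *$R(1)$ if $\hat w=\infty$.*

**Theorem 3 (finite smoothness).** *If $h\in C^r$ with $r>1$ real, then*

$$(u,v)\in R\Big(\max\Big\{1,\ \frac{r-1+v}{\hat w}\Big\}\Big).$$

*For $d=2$, where $\hat w=1$, every such pair occurs for some $\omega$ and some $h\in C^r$.*

**Theorem 4 (number of frequencies).** *If $d=2$, then $\hat w=1$ and $\kappa_c=\infty$ for all $c$. If $d\ge3$ and $1\le\kappa<\infty$, there is an $\omega$ with $\kappa_c=\kappa$ for all $c$. For this $\omega$, every pair in $R(\kappa)$ occurs with an entire $h$.*

**Corollary.** *Let $0<s<1$. An equation (1) with $d$ frequencies, analytic or smooth $h$, and $\dim_HM=\dim_BM=d+s$ exists if and only if $d\ge3$.*

We prove the restrictions first, then build the examples, and then construct the frequencies.

### The restrictions

Part (i) of the next lemma is a form of Bohr's inequality. Part (ii) is related to the ergodization time estimates of [12].

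**Lemma 2.** *Let $L\ge1$.*

*(i) If $P$ is a trigonometric polynomial of mean zero with frequencies $|k|\le L$, then $\|P\|_\infty\lesssim\Psi(L)\|\partial_\omega P\|_\infty$.*

*(ii) If $f$ and $\partial_\omega f$ are continuous and $f^*(\theta)=\sup_{|\eta|\le1/L}|f(\theta+\eta)|$, then*

$$\|f\|_\infty\lesssim\int_{\mathbb T^d}f^*\,d\theta+\Psi(L)\|\partial_\omega f\|_\infty .$$

*Proof.* Fix a Schwartz function $\rho\ge0$ on $\mathbb R$ with $\int\rho=1$, $\rho(0)>0$, and $\hat\rho(\xi)=0$ for $|\xi|\ge1$. Put

$$\mathcal Af(\theta)=\int\rho(s)\,f\big(\theta+s\Psi(L)\omega\big)\,ds .$$

For $0<|k|\le L$ we have $\Psi(L)|k\cdot\omega|\ge1$, so $\mathcal A$ annihilates these Fourier modes. Also

$$|f(\theta)-f(\theta+s\Psi(L)\omega)|\le|s|\,\Psi(L)\|\partial_\omega f\|_\infty . \tag{4}$$

Since $\mathcal AP=0$, averaging (4) against $\rho$ proves (i).

For (ii), let $W(\theta)=\int\rho(z_1)\cdots\rho(z_d)f^*(\theta-z/L)\,dz$. This is a trigonometric polynomial with frequencies $|k|\le L$, so $\mathcal AW$ equals the constant $\int f^*$. For $|z|\le1$ we have $f^*(\theta-z/L)\ge|f(\theta)|$, and hence $|f|\lesssim W$. By (4),

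$$|f|\lesssim\mathcal A|f|+\Psi(L)\|\partial_\omega f\|_\infty\lesssim\mathcal AW+\Psi(L)\|\partial_\omega f\|_\infty .\qquad∎$$

Fix a real Schwartz function $K$ on $\mathbb R^d$ with $\hat K(\xi)=1$ for $|\xi|\le1/2$ and $\hat K(\xi)=0$ for $|\xi|\ge1$. Put $f_N(\theta)=\int K(z)f(\theta-z/N)\,dz$. Its Fourier coefficients are $\hat K(k/N)\hat f(k)$.

**Lemma 3.** *Let $\Phi$ and $g=\partial_\omega\Phi$ be continuous, and suppose that $\Omega(\Phi,\delta)\lesssim\delta^b$ for all $\delta>0$, where $0<b<1$. Let $\kappa>1$. Suppose that along some sequence $N\to\infty$, with $L=N^\kappa$,*

$$\|\nabla(\Phi_L-\Phi_N)\|_\infty\lesssim N^{1-b},\qquad \Psi(L)\,\|g-g_L\|_\infty\lesssim L^{-b}. \tag{5}$$

*Then the graph of $\Phi$ has lower box dimension at most $d+\dfrac{1-b}{1-b+\kappa b}$.*

*Proof.* Split $\Phi=\Phi_N+(\Phi_L-\Phi_N)+(\Phi-\Phi_L)$. Since $\int\nabla K=0$, for $|\eta|\le1/N$ we have

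$$|\nabla\Phi_N(\theta+\eta)|\le N\int|\nabla K(z)|\operatorname{osc}\Big(\Phi;\theta,\frac{1+|z|}N\Big)dz .$$

Integration in $\theta$ gives $\Omega(\Phi_N,\delta)\lesssim\delta N^{1-b}$ for $\delta\le1/N$. By (5), the middle term satisfies the same bound.

Let $f=\Phi-\Phi_L$. Since $\int K=1$,

$$f^*(\theta)\le2\int|K(z)|\operatorname{osc}\Big(\Phi;\theta,\frac{1+|z|}L\Big)dz ,$$

so $\int f^*\lesssim L^{-b}$. We have $\partial_\omega f=g-g_L$, so Lemma 2(ii) and (5) turn this average bound into the uniform bound $\|f\|_\infty\lesssim L^{-b}$. Altogether,

$$\Omega(\Phi,\delta)\lesssim\delta N^{1-b}+L^{-b}\qquad(\delta\le1/N).$$

For $\delta=N^{-(1-b+\kappa b)}$ this gives $\Omega(\Phi,\delta)/\delta\lesssim N^{1-b}$. Now apply (3). ∎

*Necessity in Theorems 1–3.* If every $S_c$ is bounded and $h$ is analytic, then (2) shows that $\Phi$, when it exists, is analytic. If $w<\infty$ and $h$ is smooth, then $\Phi$ is likewise smooth. In these cases only $(0,0)$ and $(1,1)$ are possible.

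In the remaining cases, pairs with $v=1$ belong to every $R(\kappa)$, so assume $v<1$. Then $\Phi$ exists, and by (3) we have $\Omega(\Phi,\delta)\lesssim\delta^b$ for each $0<b<1-v$.

Suppose that $h$ is analytic, and choose $c>0$ with $|\hat g(k)|\lesssim e^{-4c|k|}$. There is nothing to prove if $\kappa_c=1$, so let $1<\kappa<\kappa_c$. There are arbitrarily large $N$ for which $[N/2,L]$ misses $S_c$, where $L=N^\kappa$. The frequencies of $\Phi_L-\Phi_N$ have norms in this interval, and for them (2) gives $|\hat\Phi(k)|\lesssim e^{-3c|k|}$. Hence $\nabla(\Phi_L-\Phi_N)$ is uniformly bounded. Moreover,

$$\Psi(L)\|g-g_L\|_\infty\lesssim e^{cL}\sum_{|k|>L/2}e^{-4c|k|}\lesssim e^{-cL/2}.$$

So (5) holds. Letting $b\uparrow1-v$ and $\kappa\uparrow\kappa_c$ in Lemma 3 gives $(u,v)\in R(\kappa_c)$.

Suppose next that $h\in C^r$. We may assume $r-1+v>\hat w$. Take $\tau$ with $\hat w<\tau<r-1+v$, and put $\kappa=(r-b)/\tau>1$. There are arbitrarily large $L$ with $\Psi(L)\le L^\tau$. Set $N=L^{1/\kappa}$. All moments of $K$ of positive order vanish, so Taylor's formula gives

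$$\|g-g_L\|_\infty\lesssim L^{-r},\qquad\|\nabla(g_L-g_N)\|_\infty\lesssim N^{1-r}.$$

Lemma 2(i), applied to the partial derivatives of $\Phi_L-\Phi_N$, yields

$$\|\nabla(\Phi_L-\Phi_N)\|_\infty\lesssim L^\tau N^{1-r}=N^{1-b}.$$

Also $\Psi(L)\|g-g_L\|_\infty\lesssim L^{\tau-r}\le L^{-b}$. So (5) holds again. Letting $b\uparrow1-v$ and $\tau\downarrow\hat w$ proves the bound in Theorem 3. Letting $r\to\infty$ proves the restriction in Theorem 2 for $\hat w<\infty$. ∎

### The examples

Let $k_n\in\mathbb Z^d$ have norms $N_n\ge2$ with $N_{n+1}\ge2N_n$. Let $\zeta_n$ be independent and uniformly distributed on the annulus $1\le|\zeta|\le2$. For amplitudes $a_n\ge0$ put

$$\Phi(\theta)=\sum_na_n\operatorname{Re}\big(\zeta_n\,e(k_n\cdot\theta)\big),\qquad\sigma(\delta)=\max_n\,a_n\min(1,N_n\delta). \tag{6}$$

The next lemma is a several-variable random counterpart of the formulas in [10]. Its proof uses Hunt's method [13].

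**Lemma 4.** *Suppose that the $a_n$ are not all zero and that $a_n\lesssim2^{-\gamma n}$ for some $\gamma>0$. Let $u_*$ and $v_*$ be the lower and upper limits of $\log(\sigma(\delta)/\delta)/\log(1/\delta)$ as $\delta\to0$. Almost surely, the graph of $\Phi$ has Hausdorff and lower box dimension $d+u_*$, and upper box dimension $d+v_*$.*

*Proof.* For a large constant $C$, the terms with $n>C\log(1/\delta)$ sum to $O(\delta)$. Since $\sigma(\delta)\gtrsim\delta$, we get $\Omega(\Phi,\delta)\lesssim\sigma(\delta)\log(1/\delta)$.

Conversely, $|\hat\Phi(k_n)|\,|e(k_n\cdot\eta)-1|\le\Omega(\Phi,\delta)$ for $|\eta|\le\delta$. Take $\eta$ of length $\min(\delta,1/(2N_n))$ along the axis of a largest coordinate of $k_n$. This gives $\sigma(\delta)\lesssim\Omega(\Phi,\delta)$. Formula (3) now yields both box dimensions.

It remains to bound the Hausdorff dimension from below, and we may assume $u_*>0$. Let $0<s<s'<u_*$ and $s/s'<p<1$. Put $D=\Phi(\theta+\eta)-\Phi(\theta)$. Conditionally on all the variables other than $\zeta_n$, the density of $D$ is $\lesssim(a_n|\sin\pi k_n\cdot\eta|)^{-1}$. Since $d+s>1$,

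$$\mathbb E\,(|\eta|+|D|)^{-d-s}\lesssim|\eta|^{-d-s}\min\Big(1,\frac{|\eta|}{a_n|\sin\pi k_n\cdot\eta|}\Big)\le\frac{|\eta|^{p-d-s}}{(a_n|\sin\pi k_n\cdot\eta|)^{p}} .$$

Integrating first along the axis of a largest coordinate of $k_n$, and using $p<1$, we find

$$\int_{|\eta|\le\delta}|\sin\pi k_n\cdot\eta|^{-p}\,d\eta\lesssim\delta^d\min(1,N_n\delta)^{-p}.$$

On the shell $\delta/2<|\eta|\le\delta$ use the index $n$ that attains $\sigma(\delta)$. The integral of the expectation over this shell is then

$$\lesssim\delta^{-s}\big(\delta/\sigma(\delta)\big)^p\lesssim\delta^{ps'-s}.$$

This is summable over dyadic $\delta$. So the lift of Lebesgue measure to the graph almost surely has finite $(d+s)$-energy. The Hausdorff dimension is therefore at least $d+s$ [14, Ch. 4]. Let $s\uparrow u_*$ along a sequence. ∎

**Lemma 5.** *Let $\kappa_*=\limsup_n\log N_{n+1}/\log N_n$ and $(u,v)\in R(\kappa_*)$. After possibly passing to a subsequence of the $k_n$, there are amplitudes $a_n\le N_n^{v-1}$ to which Lemma 4 applies and for which $(u_*,v_*)=(u,v)$.*

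*Proof.* Put $\lambda=\log(1/\delta)$, $\lambda_n=\log N_n$, $A_n=-\log a_n$ and $H_n=\lambda_n-A_n$. Then

$$F(\lambda):=\log\frac{\sigma(\delta)}{\delta}=\max_n\big(\min(\lambda,\lambda_n)-A_n\big).$$

If $A_n$ and $H_n$ are nonnegative and nondecreasing, then $F(\lambda)=\max(H_n,\lambda-A_{n+1})$ on $[\lambda_n,\lambda_{n+1}]$. Consequently

$$\min_{[\lambda_n,\lambda_{n+1}]}\frac{F(\lambda)}\lambda=\frac{H_n}{H_n+A_{n+1}} . \tag{7}$$

*Case $v<1$.* Start with $a_n=N_n^{v-1}$. Then $F(\lambda)\le v\lambda$, with equality at each $\lambda_n$. By (7), the lower limit of $F(\lambda)/\lambda$ is $v/(v+\kappa_*(1-v))$, which is at least $u$.

Choose indices $n_j$ with $\lambda_{n_{j+1}}/\lambda_{n_j}\to\infty$. Multiply the amplitudes with $n_j<n<n_{j+1}$ by a factor $\tau_j\in[0,1]$. On $I_j=[\lambda_{n_j},\lambda_{n_{j+1}}]$, the terms with indices $n_j$ and $n_{j+1}$ dominate all terms with indices outside this range. Thus $\min_{I_j}F(\lambda)/\lambda$ is a continuous nondecreasing function $m_j(\tau_j)$ of $\tau_j$ alone.

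We have $\liminf_j m_j(1)\ge u$. Applying (7) to the subsequence $n_j$ gives $m_j(0)\to0$. Choose $\tau_j$ so that $m_j(\tau_j)$ is as close as possible to $u$. Then $m_j(\tau_j)\to u$, so $u_*=u$. Since $F(\lambda_{n_j})=v\lambda_{n_j}$, we still have $v_*=v$.

*Case $v=1$.* Choose $\mu_n\ge0$ with $1/(1+\mu_n)\to u$. Put $A_1=\min(1,\lambda_1)$ and $A_{n+1}=A_n+1+\mu_n\lambda_n$. Select the subsequence inductively so that $\lambda_{n+1}\ge nA_{n+1}$ and $H_{n+1}\ge H_n$. Then $a_n\lesssim e^{-n}$ and $H_n/\lambda_n\to1$, so $v_*=1$. The right side of (7) tends to $u$. ∎

*Sufficiency in Theorems 1–3.* The pairs $(0,0)$ and $(1,1)$ are given by constant $h$. For any other pair, take $\Phi$ from Lemmas 4 and 5 and put $h=\partial_\omega\Phi$, differentiating term by term. The $n$-th coefficient of $h$ has size

$$\lesssim N_n^{v-1}\,|k_n\cdot\omega| . \tag{8}$$

It remains to choose the $k_n$ so that $h$ has the required regularity.

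For each $X\ge1$ there is a vector $k$ with

$$X/2<|k|\le X,\qquad|k\cdot\omega|\le X/\Psi(X).$$

Indeed, take the largest multiple of norm at most $X$ of a vector attaining $\Psi(X)$. Scales $X_n\ge4$ with $X_{n+1}\ge4X_n$ therefore give admissible vectors $k_n$, with $\kappa_*=\limsup\log X_{n+1}/\log X_n$. We choose the scales as follows.

- If $S_c$ is unbounded, take $X_{n+1}$ in $S_c\cap[4X_n,\infty)$ and at most twice the infimum of that set. Then $\kappa_*\le\kappa_c$, and (8) decays exponentially in $N_n$. So all of $R(\kappa_c)$ occurs with analytic $h$. A bounded $S_c$ contributes only $R(\infty)$, which lies in every region. This proves Theorem 1.
- If $w=\infty$, take $X_n$ with $\Psi(X_n)\ge X_n^n$. Then $h$ is smooth, and $R(\infty)\subset R(\kappa_*)$ occurs.
- If $\hat w=\infty$, take $X_n=4^n$. Then $h$ is smooth and $\kappa_*=1$. This completes the proof of Theorem 2.

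For Theorem 3 let $d=2$. Pairs with $v=1$ are supplied by Theorem 2. For $v<1$ put $\kappa=\max(1,r-1+v)$. Choose $\alpha\in(0,1)$ whose convergents $p_n/q_n$ satisfy $q_{n+1}\ge2q_n$ and $q_{n+1}\asymp n^2q_n^\kappa$. Let $\omega=(1,\alpha)$ and $k_n=(-p_n,q_n)$. Then $\kappa_*=\kappa$ and $|k_n\cdot\omega|<1/q_{n+1}$. So (8) is $\lesssim n^{-2}q_n^{-r}$, and the series for $h$ converges in $C^r$. ∎

### The frequencies

*Proof of Theorem 4.* Let $d=2$, and normalize $\omega=(1,\alpha)$ with $|\alpha|<1$. The best approximation property of convergents gives $\Psi(q_n-1)\le2q_n$ for large $n$. Hence $\hat w=1$. If some $\kappa_c$ were less than a finite $\kappa$, we would have $\Psi(N^\kappa)\ge e^{cN}$ for all large $N$. This would force $\hat w=\infty$.

For $d=3$ we use alternating resonances. This device is due to Yoccoz [15], and was used for smooth cocycles in [16]. Let $B_j=2$ for odd $j$ and $B_j=3$ for even $j$. Define

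$$Q_{j+1}=B_{j+1}^{\lceil Q_j^{1/\kappa}\rceil},\qquad\omega=\Big(1,\ \sum_{j\text{ odd}}Q_j^{-1},\ \sum_{j\text{ even}}Q_j^{-1}\Big). \tag{9}$$

Here $Q_1$ is a power of 2, large enough that $Q_{j+1}\ge2Q_j$ for all $j$.

Let $P_j=Q_j\sum Q_i^{-1}$, summed over $i\le j$ with $i\equiv j \pmod 2$. This is an integer coprime to $Q_j$ and smaller than $Q_j$. Put $l_j=(-P_j,Q_j,0)$ for odd $j$ and $l_j=(-P_j,0,Q_j)$ for even $j$. Then $\varepsilon_j:=l_j\cdot\omega\asymp Q_j/Q_{j+2}$, so for large $j$

$$\log(1/\varepsilon_j)\asymp Q_{j+1}^{1/\kappa}. \tag{10}$$

We claim that for large $j$,

$$\Psi(N)=1/\varepsilon_j\qquad\text{whenever }Q_j\le N<Q_{j+1}. \tag{11}$$

Suppose that $0<|k|<Q_{j+1}$ and $|k\cdot\omega|<\varepsilon_j$. In the determinant with rows $k,l_j,l_{j+1}$, replace the first column by the scalar products of the rows with $\omega$. This does not change its value, and shows that its modulus is at most $6\varepsilon_jQ_{j+1}^2<1$. Being an integer, it vanishes. So $k=s\,l_j+t\,l_{j+1}$ with $s,t$ rational.

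The numbers $sQ_j$, $tQ_{j+1}$ and $sP_j+tP_{j+1}$ are integers. Since $Q_j$ and $Q_{j+1}$ are coprime, $sP_j$ and $tP_{j+1}$ are integers, and hence so are $s$ and $t$. Now $|k|<Q_{j+1}$ forces $t=0$. Then $|k\cdot\omega|\ge\varepsilon_j$, a contradiction. This proves (11), and also that $\omega$ is nonresonant.

By (10) and (11), for large $j$ the set $S_c\cap[Q_j,Q_{j+1})$ is an interval that starts at $Q_j$ and ends at a point comparable to $Q_{j+1}^{1/\kappa}$. Hence $\kappa_c=\kappa$ for every $c$.

To obtain entire coefficients, use as scales $X_n$ all numbers $4^iQ_j\le Q_{j+1}^{1/\kappa}/j$, with $i\ge0$ and $j$ large. They give $\kappa_*=\kappa$ and $\log\Psi(X_n)/X_n\to\infty$. So (8) decays faster than any exponential in $N_n$, and $h$ is entire.

For $d>3$, append $d-3$ coordinates to (9). By the Borel–Cantelli lemma, for almost every choice we have $|k\cdot\omega|\gtrsim|k|^{-d-1}$ for all $k$ that involve a new coordinate. Each $S_c$ then changes only by a bounded set, and the same construction applies. ∎

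The Corollary follows from Theorems 2 and 4. We add some observations.

1. For $\kappa=1$ one may take $Q_1=2$. The single vector

   $$\omega=\big(1,\ \tfrac12+\tfrac1{512}+\cdots,\ \tfrac19+3^{-512}+\cdots\big)$$

   then realizes every pair $3\le\dim_HM\le\overline{\dim}_BM\le4$ with entire $h$.

2. The restrictions were proved for the lower box dimension, and in the examples it equals the Hausdorff dimension. So all four theorems also hold with the lower box dimension in place of $\dim_H$.

3. The unit vector $(d+1)^{-1/2}\big(e(\omega_1t),\dots,e(\omega_dt),y(t)\big)$ solves a Schrödinger equation with a diagonal Hamiltonian, and its closure is a copy of $M$. So a four-level system with an entire Hamiltonian can have a state trajectory that is dense in a fractal of any dimension between 3 and 4. This is a rigorous version of the picture of fractal quantum trajectories in [1].

4. The golden mean $\nu=(\sqrt5-1)/2$ is not a universal exponent, but it is an extremal frequency. Let $d=2$, $r>1$ and $0<s<1$. By Theorem 3, a coefficient in $C^r$ can give $\dim_HM=\dim_BM=2+s$ only if $s\le2-r$. The vector $\omega=(1,\nu)$ attains every such $s$. Indeed, taking every second convergent gives $\kappa_*=1$ and makes (8) $\lesssim N_n^{s-2}\le N_n^{-r}$. A lacunary series with such coefficients is in $C^r$ for $1<r<2$.

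## 4. Final Remarks

The scalar linear equation does produce fractals, but they appear in the closure of a solution and not in its short-time behaviour. No chaos is involved, since the solution is quasi-periodic whenever $M$ is not the whole space. The dimensions are governed by the gaps between resonant scales. With two frequencies the gaps are always too long for a smooth coefficient to give equal non-integer dimensions, while a third frequency can fill them.

The classification is complete for analytic and $C^\infty$ coefficients. For finite smoothness, I have shown that Theorem 3 is sharp only when $d=2$ and $\omega$ is allowed to vary. Systems with non-commuting matrix coefficients are not treated here.
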